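\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\title[Random distances and tensor products]{The cube maximizes the distance between two random points of a unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be independent and uniformly distributed in the unit ball of an $n$-dimensional normed space. We show that $\|aX+bY\|$ is stochastically largest for $\ell_\infty^n$, and we characterize the equality cases. In particular, $\Pro(\|X-Y\|\le t)\ge(t-t^2/4)^n$ for $0<t<2$. This is the sharp reverse of a bound of Arias-de-Reyna, Ball and Villa. Equivalently, volume is supermultiplicative for injective tensor products in which one factor is a hexagon. We prove a counterpart for maximal tensor products of cones, where simplicial cones are extremal. The main tool is a representation of the probability as its value for the cube times an expectation that is at least one. The inequality for arbitrary factors, which would imply the symmetric strong slicing conjecture, is not proved here.
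\end{abstract}

\maketitle

\section{Introduction}

Sums of independent random points of a convex body connect convex geometry with probability theory. Let $K\subset\R^n$ be an origin-symmetric convex body with norm $\|\cdot\|_K$, and let $X_1,X_2,\ldots$ be independent and uniformly distributed in $K$. The random variables $\|\sum_j t_jX_j\|_K$ go back to Bourgain, Meyer, Milman and Pajor \cite{BMMP} and were studied further in \cite{GM,CGS}. Their laws depend only on the isometry class of the normed space, so it is natural to ask which spaces make them smallest and largest.

The first half of this question is well understood. By the rearrangement inequality of Rogers \cite{Rogers} and of Brascamp, Lieb and Luttinger \cite{BLL}, these variables are stochastically smallest in Euclidean space. For two points, Arias-de-Reyna, Ball and Villa \cite{ABV} obtained the large deviation estimate
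\begin{equation}\label{eq:ABV}
\Pro(\|X_1-X_2\|_K\le t)\le\Big(t^2-\frac{t^4}{4}\Big)^{n/2},\qquad 0<t<\sqrt2 .
\end{equation}
Limit theorems for the Euclidean distance between two random points of an $\ell_p^n$-ball were recently proved in \cite{AMP}.

In the opposite direction, the only general estimate known to us comes from the elementary inequality $|K\cap(K+x)|\ge(1-\|x\|_K/2)^n|K|$. At $t=1$ it gives the lower bound $2^{-n+o(n)}$, whereas the cube has probability $(3/4)^n$. Our first main result identifies the extremal space for two points, in every dimension and for all coefficients.

\begin{thm}\label{thm:sym}
Let $K\subset\R^n$ be an origin-symmetric convex body and let $X,Y$ be independent and uniformly distributed in $K$. If $a,b>0$ and $|a-b|<c<a+b$, then
\[
\Pro(\|aX+bY\|_K\le c)\ge\Big(1-\frac{(a+b-c)^2}{4ab}\Big)^n ,
\]
with equality if and only if $K$ is a parallelotope.
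\end{thm}

For the remaining values of $c$ the probability does not depend on $K$. It equals $(c/\max\{a,b\})^n$ if $c\le|a-b|$, and $1$ if $c\ge a+b$. Together with \eqref{eq:ABV}, the theorem confines the exponential rate of the lower tail of $\|X-Y\|_K$, for every norm and $0<t<\sqrt2$, to the interval with endpoints $\log(t-t^2/4)$ and $\frac12\log(t^2-t^4/4)$. It also determines the largest mean distance.

\begin{cor}\label{cor:mean}
In the setting of Theorem \ref{thm:sym} we have $\Pro(X+Y\in K)\ge(3/4)^n$ and
\[
\E\|X-Y\|_K\le 2-\frac{2^{2n+1}(n!)^2}{(2n+1)!}=2-(1+o(1))\sqrt{\frac{\pi}{n}} .
\]
In both inequalities equality holds only for parallelotopes.
\end{cor}

Another consequence concerns Schneider's second-order difference body \cite{Sch70},
\[
D^2K:=\{(x_1,x_2)\in\R^{2n}:K\cap(K+x_1)\cap(K+x_2)\neq\emptyset\}.
\]
Haddad, Langharst, Livshyts and Putterman \cite{HLLP} showed that ellipsoids maximize the volume of its polar when $|K|$ is fixed. We obtain a sharp lower bound in terms of $|K^\circ|$.

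\begin{cor}\label{cor:polar}
Among origin-symmetric convex bodies $K\subset\R^n$, the ratio $|(D^2K)^\circ|/|K^\circ|^2$ is minimal precisely for linear images of the cross-polytope.
\end{cor}

Theorem \ref{thm:sym} can be read as a statement on tensor products. For origin-symmetric convex bodies $K\subset\R^n$ and $L\subset\R^k$, the unit ball of the injective tensor product is
\[
K\otimes_\varepsilon L:=\{T\in\R^{n\times k}:Tu\in K\text{ for all }u\in L^\circ\}.
\]
One may ask whether
\begin{equation}\label{eq:tensor}
|K\otimes_\varepsilon L|\ge 2^{-nk}|K|^k|L|^n ,
\end{equation}
which is an identity if either factor is a cube. If $L$ is an ellipsoid, \eqref{eq:tensor} follows from the rearrangement inequality quoted above. Every origin-symmetric hexagon is a linear image of some $\{|s|\le a,\ |t|\le b,\ |s+t|\le c\}$, so Theorem \ref{thm:sym} is exactly \eqref{eq:tensor} for hexagons $L$.

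We now turn to the non-symmetric counterpart. A cone $C\subset\R^n$ is \emph{proper} if it is closed, convex, pointed and has interior points. For $y$ in the interior of the dual cone $C^*$ put
\[
Z_C(y):=\int_Ce^{-\langle y,x\rangle}\dd x .
\]

\begin{thm}\label{thm:cone}
Let $C\subset\R^n$ be a proper cone, $y\in\operatorname{int}C^*$ and $p,q,r,s>0$. Define
\[
I:=\int_{C^3}\mathbf 1_C(\eta_2)\,e^{-\langle y,\,p\xi_1+q\xi_2+r\eta_1+s\eta_2\rangle}\dd\xi_1\dd\xi_2\dd\eta_1,
\qquad \eta_2:=\xi_1+\xi_2-\eta_1 .
\]
Then
\[
I\ge\Big(\frac{p+q+r+s}{(p+r)(p+s)(q+r)(q+s)}\Big)^nZ_C(y)^3 ,
\]
with equality if and only if $C$ is simplicial.
\end{thm}

Every three-dimensional proper cone with four extreme rays is linearly isomorphic to $P=\{(\xi_1,\xi_2,\eta_1,\eta_2)\in\R_+^4:\xi_1+\xi_2=\eta_1+\eta_2\}$. Theorem \ref{thm:cone} therefore says that, for such cones and all $y'\in\operatorname{int}P^*$,
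\[
Z_{P\otimes_{\max}C}(y'\otimes y)\ge Z_P(y')^n\,Z_C(y)^3 .
\]
Up to normalization, $I$ is the density at the origin of $X_1/p+X_2/q-X_3/r-X_4/s$, where the $X_j$ are independent with density $e^{-\langle y,\cdot\rangle}/Z_C(y)$ on $C$. The case $\{p,q\}=\{r,s\}$ of the inequality follows from the known sharp bounds for R\'enyi entropy of order two; see Melbourne and Tkocz \cite{MT} for equal weights and Fu and Li \cite{FL} for general weights. That case concerns the square of an $L^2$-norm, a structure which is absent for four arbitrary weights.

Let us be precise about what remains open. We have not found Theorems \ref{thm:sym} and \ref{thm:cone} in the literature, either as results or as formal conjectures. We prove \eqref{eq:tensor} for hexagons only, and we do not extend Theorem \ref{thm:sym} to three or more points. The general case is likely to be hard. Indeed, take $|K|=1$ and $L=[-1,1]^N\cap(1,\ldots,1)^\perp$. Then \eqref{eq:tensor} says that the density of $X_1+\cdots+X_N$ at the origin is smallest for the cube. By the local central limit theorem, letting $N\to\infty$ would show that the cube has the largest isotropic constant among symmetric convex bodies. We settle the case $N=3$, which is the first nontrivial one. (The corresponding conjecture for the simplex among all convex bodies was recently proved in \cite{OAI}.)

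We close with a comment on the method. The main step is the identity
\[
\Pro(\|aX+bY\|_K\le c)=\Big(1-\frac{(a+b-c)^2}{4ab}\Big)^n\,\E R(W).
\]
Here $W$ is another weighted sum of $X$ and $Y$, and $R(W)$ is a ratio of two volumes which is at least one by the Brunn--Minkowski inequality. Applying Brunn--Minkowski along parallel fibres is the classical mechanism behind \cite{Rogers,BLL} and the continuous Steiner symmetrization of P\'olya and Szeg\H{o} \cite{PS}. Our observation is that it gives a \emph{reverse} inequality when it is applied to the planar factor instead of $K$. This works because every symmetric hexagon is an intermediate stage in the continuous symmetrization of a parallelogram, and every quadrilateral is such a stage for a triangle.

The paper is organized as follows. Section \ref{sec:prelim} collects notation and background. Section \ref{sec:rep} contains the representation, and Section \ref{sec:aux} two rigidity lemmas for the equality cases. The main results are proved in Section \ref{sec:proofs}.

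\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A convex body is a compact convex set with interior points. We write $|A|$ for volume in the appropriate dimension. The support function, polar body and surface area measure of $K$ are denoted by $h_K$, $K^\circ$ and $S_K$, and $K|\xi^\perp$ is the orthogonal projection of $K$ onto $\xi^\perp$. A set is centrally symmetric if it is a translate of its negative. For a proper cone $C$ we write $x\preceq x'$ if $x'-x\in C$.

\subsection{Geometry of convex bodies}
We use the following standard facts, for which we refer to \cite{SchBook}.

\begin{proposition}[Brunn--Minkowski]\label{prop:BM}
If $A\subset\R^n$ is a convex body and $\lambda,\mu>0$, then $|\lambda A-\mu A|\ge(\lambda+\mu)^n|A|$, with equality if and only if $A$ is centrally symmetric.
\end{proposition}

A boundary point of $K$ is \emph{regular} if it has a unique outer unit normal. Almost every boundary point is regular. The measure $S_K$ is not concentrated on a great subsphere, and $K$ is the intersection of its supporting half-spaces with normals in the support of $S_K$. For unit vectors $\xi$, Cauchy's formula reads
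\begin{equation}\label{eq:Cauchy}
\big|K|\xi^\perp\big|=\frac12\int|\langle\xi,\nu\rangle|\dd S_K(\nu).
\end{equation}

Let $\ell(z)$ be the length of the chord of $K$ above $z\in K|\xi^\perp$. Then $|K\setminus(K+\delta\xi)|=\int\min\{\delta,\ell(z)\}\dd z$. Hence
\begin{equation}\label{eq:cov}
\delta^{-1}|K\setminus(K+\delta\xi)|\ \longrightarrow\ \big|K|\xi^\perp\big|\qquad(\delta\downarrow0).
\end{equation}
The convergence is monotone and all functions involved are continuous in $\xi$. By Dini's theorem it is uniform in $\xi$.

The cone measure of $K$ is the probability measure $m$ on $\partial K$ for which
\[
|E|=n|K|\int_{\partial K}\int_0^1\mathbf 1_E(\rho\theta)\rho^{n-1}\dd\rho\dd m(\theta),\qquad E\subset K\text{ Borel}.
\]
The face $F$ with outer unit normal $u$ satisfies $n|K|\,m(F)=h_K(u)|F|$, where $|F|$ is the $(n-1)$-dimensional volume.

Finally, a compact intersection of finitely many translates of closed convex sets depends continuously on the translations, in the Hausdorff metric, as long as it has interior points. Central symmetry is preserved under Hausdorff limits.

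\subsection{Lattice cones}
The equality case for cones relies on a theorem of Yudin; see \cite[Chapter 3]{AT}.

\begin{proposition}\label{prop:Yudin}
A proper cone in $\R^n$ is simplicial if and only if any two points have a least upper bound with respect to $\preceq$.
\end{proposition}

\section{A probabilistic representation}\label{sec:rep}

In this section $K\subset\R^n$ is an origin-symmetric convex body, $a,b>0$ and $|a-b|<c<a+b$. Put
\[
\sigma:=\frac{2ab+2bc+2ca-a^2-b^2-c^2}{4}=ab-\frac{(a+b-c)^2}{4},
\]
so that the hexagon $\{|s|\le a,\ |t|\le b,\ |s+t|\le c\}$ has area $4\sigma$. Define
\[
\lambda:=\frac{c+a-b}{2c},\qquad\mu:=\frac{c+b-a}{2c},\qquad\alpha:=c,\qquad\beta:=\frac{\sigma}{c\lambda\mu}.
\]
Then $\lambda,\mu>0$ and $\lambda+\mu=1$. Since $\sigma=ac-c^2\lambda^2=bc-c^2\mu^2$, we have
\begin{equation}\label{eq:param}
\lambda\alpha+\mu\beta=\frac a\lambda,\qquad\mu\alpha+\lambda\beta=\frac b\mu,\qquad\lambda\mu\alpha\beta=\sigma .
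\end{equation}
Moreover, $\sigma-c^2\lambda\mu=c(a+b-c)/2>0$, so $0<\alpha<\beta$. For $w\in\R^n$ let
\begin{align*}
A(w)&:=\alpha K\cap(w+\beta K),\\
B(w)&:=\Big\{t\in\alpha K:\ t+\mu w\in\frac a\lambda K,\ \ t-\lambda w\in\frac b\mu K\Big\}.
\end{align*}

\begin{thm}\label{thm:rep}
Let $X,Y$ be independent and uniformly distributed in $K$, and put $W:=\alpha X+\beta Y$. Then
\[
\Pro(\|aX+bY\|_K\le c)=\Big(\frac{\sigma}{ab}\Big)^n\,\E\,\frac{|B(W)|}{|A(W)|}.
\]
Furthermore, $\lambda A(w)-\mu A(w)\subset B(w)$ for every $w\in\R^n$.
\end{thm}

\begin{proof}
The probability equals $V/((ab)^n|K|^2)$, where
\begin{equation}\label{eq:V}
V=V_K(a,b,c):=\big|\{(x,y):x\in aK,\ y\in bK,\ x+y\in cK\}\big| .
\end{equation}
Substitute $x=\lambda(t+\mu w)$ and $y=\mu(t-\lambda w)$. This linear map has absolute determinant $(\lambda\mu)^n$, and $x+y=t$. The three conditions in \eqref{eq:V} become $t\in B(w)$, whence
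\[
V=(\lambda\mu)^n\int_{\R^n}|B(w)|\dd w .
\]
If $t\in B(w)$, then $w=(t+\mu w)-(t-\lambda w)\in(\alpha+\beta)K$ by \eqref{eq:param}. The integral may therefore be restricted to the interior of $(\alpha+\beta)K$, where $|A(w)|>0$. Since $K=-K$, the density of $W$ is $|A(w)|/((\alpha\beta)^n|K|^2)$. Thus
\[
V=(\lambda\mu\alpha\beta)^n|K|^2\,\E\,\frac{|B(W)|}{|A(W)|},
\]
and the identity follows from \eqref{eq:param}.

For the inclusion let $u_1,u_2\in A(w)$, so that $u_i\in\alpha K$ and $w-u_i\in\beta K$. Put $t:=\lambda u_1-\mu u_2$. By convexity and symmetry of $K$ we have $t\in\alpha K$, as well as
\begin{align*}
t+\mu w&=\lambda u_1+\mu(w-u_2)\in(\lambda\alpha+\mu\beta)K,\\
t-\lambda w&=-\lambda(w-u_1)-\mu u_2\in(\lambda\beta+\mu\alpha)K .
\end{align*}
In view of \eqref{eq:param}, this means that $t\in B(w)$.
\end{proof}

\section{Proof of auxiliary results}\label{sec:aux}

\subsection{A characterization of parallelotopes}
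Two translates of a symmetric body always have a centrally symmetric intersection. For homothets of different sizes this property is rigid.

\begin{lemma}\label{lem:cube}
Let $K\subset\R^n$ be an origin-symmetric convex body and $\beta>1$. Suppose that $K\cap(w+\beta K)$ is centrally symmetric for every $w$ with $\|w\|_K<1+\beta$. Then $K$ is a parallelotope.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $v$ be a regular boundary point of $K$ with outer unit normal $u$. Put $h:=h_K(u)=\langle v,u\rangle$ and $F:=\{x\in K:\langle x,u\rangle=h\}$. For $0<\varepsilon<1$ the body
\[
A_\varepsilon:=K\cap\big(\beta K-(\beta-1+\varepsilon)v\big)
\]
has a centre of symmetry $z_\varepsilon$.

\emph{Step 1: the position of the centre.}
The points $(1-\varepsilon)v$ and $-v$ belong to $A_\varepsilon$, and $-h\le\langle x,u\rangle\le(1-\varepsilon)h$ on $A_\varepsilon$. Hence
\begin{equation}\label{eq:centre}
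\langle-2z_\varepsilon,u\rangle=\varepsilon h .
\end{equation}

\emph{Step 2: the volume that is removed.}
Let $\rho\theta\in K\setminus A_\varepsilon$ with $\theta\in\partial K$ and $0\le\rho\le1$. Then $\|\rho\theta+(\beta-1+\varepsilon)v\|_K>\beta$. The triangle inequality gives first $\rho>1-\varepsilon$, and then
\[
\theta\in\Omega_\varepsilon:=\{\theta\in\partial K:\|\theta+(\beta-1)v\|_K>\beta-2\varepsilon\}.
\]
As $\varepsilon\downarrow0$, the sets $\Omega_\varepsilon$ decrease to $\{\theta\in\partial K:\|\theta+(\beta-1)v\|_K=\beta\}$. For $\theta$ in this set, a norming functional of $\theta+(\beta-1)v$ takes the value $1$ at both $\theta$ and $v$. Since $v$ is regular, that functional is $\langle\cdot,u\rangle/h$, so $\theta\in F$. Consequently,
\begin{equation}\label{eq:removed}
|K\setminus A_\varepsilon|\le n\varepsilon|K|\,m(\Omega_\varepsilon)\le\varepsilon h\,(|F|+o(1)).
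\end{equation}

\emph{Step 3: $K$ is a cylinder over $F$.}
We have $A_\varepsilon=2z_\varepsilon-A_\varepsilon\subset K+2z_\varepsilon$. Therefore
\[
|K\setminus(K-2z_\varepsilon)|=|K\setminus(K+2z_\varepsilon)|\le|K\setminus A_\varepsilon| ,
\]
and in particular $z_\varepsilon\to0$. Write $-2z_\varepsilon=\delta_\varepsilon\xi_\varepsilon$ with $\delta_\varepsilon>0$ and a unit vector $\xi_\varepsilon$, and pass to a sequence along which $\xi_\varepsilon\to\xi$. By \eqref{eq:centre}, $\varepsilon h=\delta_\varepsilon\langle\xi_\varepsilon,u\rangle$. Dividing \eqref{eq:removed} by $\delta_\varepsilon$ and using the uniform convergence in \eqref{eq:cov}, we obtain
\[
\big|K|\xi^\perp\big|\le\langle\xi,u\rangle\,|F| .
\]
Hence $|F|>0$ and $\langle\xi,u\rangle>0$. The atoms of $S_K$ at $\pm u$ already contribute $\langle\xi,u\rangle|F|$ to the right-hand side of \eqref{eq:Cauchy}. It follows that
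\begin{equation}\label{eq:cyl}
\langle\xi,\nu\rangle=0\qquad\text{for $S_K$-almost every }\nu\notin\{u,-u\}.
\end{equation}

\emph{Step 4: conclusion.}
Choose regular boundary points with linearly independent normals $u_1,\ldots,u_n$, and let $\xi_1,\ldots,\xi_n$ be the corresponding vectors from Step 3. Each $u_j$ is an atom of $S_K$, so \eqref{eq:cyl} gives $\langle\xi_i,u_j\rangle=0$ for $i\ne j$. Since $\langle\xi_i,u_i\rangle>0$, the $\xi_i$ form a basis. No unit vector is orthogonal to all of them, so by \eqref{eq:cyl} the measure $S_K$ is concentrated on $\{\pm u_1,\ldots,\pm u_n\}$. Thus
\[
K=\{x:|\langle x,u_i\rangle|\le h_K(u_i),\ i=1,\ldots,n\}.\qedhere
\]
\end{proof}

\subsection{A characterization of simplicial cones}
For a proper cone $C\subset\R^n$ and $d,z\in\R^n$ put
\begin{equation}\label{eq:Adz}
D_d:=C\cap(C-d),\qquad A(d,z):=D_d\cap(z-C).
\end{equation}
The set $A(d,z)$ is compact and convex. If $z\in\operatorname{int}D_d$, then it is a convex body.

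\begin{lemma}\label{lem:simplicial}
If $A(d,z)$ is centrally symmetric whenever $z\in\operatorname{int}D_d$, then $C$ is simplicial.
\end{lemma}

\begin{proof}
Fix $d$ and $z\in\operatorname{int}D_d$. The point $z$ is the greatest element of $A(d,z)$. Its reflection $g(z)$ in the centre is therefore the least element.

Let $x\in D_d$ and put $z':=z+x$. Then $z'\in\operatorname{int}D_d$, and both $x$ and $z$ lie in $A(d,z')$. Thus $g(z')\preceq x$ and $g(z')\preceq z$. The second relation shows that $g(z')\in A(d,z)$, so
\[
g(z)\preceq g(z')\preceq x .
\]
Hence $g(z)$ is the least element of $D_d$, that is, the least upper bound of $0$ and $-d$. By translation, any two points have a least upper bound, and Proposition \ref{prop:Yudin} applies.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:sym}}
Let $w$ be an interior point of $(\alpha+\beta)K$. Theorem \ref{thm:rep} and Proposition \ref{prop:BM} give
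\[
|B(w)|\ge|\lambda A(w)-\mu A(w)|\ge|A(w)| .
\]
The expectation in Theorem \ref{thm:rep} is therefore at least one. Since $\sigma/(ab)=1-(a+b-c)^2/(4ab)$, the inequality follows.

Suppose that equality holds. Then $A(w)$ is centrally symmetric for almost every interior point $w$ of $(\alpha+\beta)K$, and by continuity for every such point. As $\beta>\alpha$, Lemma \ref{lem:cube}, applied with the ratio $\beta/\alpha$, shows that $K$ is a parallelotope.

Conversely, the probability is invariant under invertible linear maps of $K$. For $K=[-1,1]^n$ the coordinates are independent, and each of them satisfies the required inequality with probability $4\sigma/(4ab)$. So equality holds. \hfill$\Box$

\subsection{Proof of Corollaries \ref{cor:mean} and \ref{cor:polar}}
Take $a=b=1$ and $c=t\in(0,2)$. Since $-Y$ has the same law as $Y$,
\[
\Pro(\|X-Y\|_K\le t)\ge\big(1-(1-t/2)^2\big)^n ,
\]
with strict inequality unless $K$ is a parallelotope. The case $t=1$ is the first assertion of Corollary \ref{cor:mean}. Integrating over $t$ yields
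\[
\E\|X-Y\|_K\le2-2\int_0^1(1-s^2)^n\dd s=2-\frac{2^{2n+1}(n!)^2}{(2n+1)!},
\]
with the same equality case. Stirling's formula gives the asymptotics.

For Corollary \ref{cor:polar} note that $D^2K=\{(x_0-x_1,x_0-x_2):x_0,x_1,x_2\in K\}$. Its support function at $(\theta_1,\theta_2)$ is thus $h_K(\theta_1)+h_K(\theta_2)+h_K(\theta_1+\theta_2)$, and $h_K=\|\cdot\|_{K^\circ}$. We use the formula $N!\,|L^\circ|=\int_{\R^N}e^{-h_L}$ and write each of the three exponential factors as $e^{-\rho}=\int_\rho^\infty e^{-a}\dd a$. With the notation of \eqref{eq:V}, this gives
\[
(2n)!\,|(D^2K)^\circ|=\int_{(0,\infty)^3}V_{K^\circ}(a,b,c)\,e^{-a-b-c}\dd a\dd b\dd c .
\]
If $(a,b,c)$ violates the strict triangle inequalities, then $V_{K^\circ}(a,b,c)/|K^\circ|^2$ does not depend on $K$. Otherwise, by Theorem \ref{thm:sym}, this ratio is minimal precisely when $K^\circ$ is a parallelotope. Integration completes the proof. \hfill$\Box$

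\subsection{Proof of Theorem \ref{thm:cone}}
Put $\Sigma:=p+q+r+s$ and $\kappa:=(q+s)/(p+r)$. We introduce new variables $d,z,\tau\in\R^n$ by
\[
\eta_1=\tau+\kappa z,\qquad\xi_2=\frac{z-\tau}{\kappa},\qquad\xi_1=\eta_1+d .
\]
Then $\eta_2=\xi_2+d$, the absolute Jacobian is $(1+1/\kappa)^n=(\Sigma/(q+s))^n$, and
\[
p\xi_1+q\xi_2+r\eta_1+s\eta_2=(p+r)\eta_1+(q+s)\xi_2+(p+s)d=\Sigma z+(p+s)d .
\]
The right-hand side does not involve $\tau$. Consequently,
\begin{equation}\label{eq:I}
I=\Big(\frac{\Sigma}{q+s}\Big)^n\int_{\R^{2n}}|B(d,z)|\,e^{-\langle y,\Sigma z+(p+s)d\rangle}\dd d\dd z ,
\end{equation}
where
\[
B(d,z):=\Big\{\tau:\ \tau+\kappa z\in D_d,\ \ \frac{z-\tau}{\kappa}\in D_d\Big\}.
\]

Let $t,t'$ belong to the set $A(d,z)$ from \eqref{eq:Adz}, and put $\tau:=t-\kappa t'$. Since $D_d+C\subset D_d$, we have
\[
\tau+\kappa z=t+\kappa(z-t')\in D_d,\qquad\frac{z-\tau}{\kappa}=t'+\frac{z-t}{\kappa}\in D_d .
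\]
Hence $A(d,z)-\kappa A(d,z)\subset B(d,z)$, and Proposition \ref{prop:BM} gives
\begin{equation}\label{eq:BA}
|B(d,z)|\ge(1+\kappa)^n|A(d,z)|=\Big(\frac{\Sigma}{p+r}\Big)^n|A(d,z)| .
\end{equation}
(This is trivial if $|A(d,z)|=0$.)

The volume-preserving substitution $(\zeta_1,\zeta_2,\zeta_3)=(t+d,\,t,\,z-t)$ turns the condition $t\in A(d,z)$ into $\zeta_1,\zeta_2,\zeta_3\in C$, and
\[
\Sigma z+(p+s)d=(p+s)\zeta_1+(q+r)\zeta_2+\Sigma\zeta_3 .
\]
Since $Z_C(\rho y)=\rho^{-n}Z_C(y)$ for $\rho>0$, it follows that
\[
\int_{\R^{2n}}|A(d,z)|\,e^{-\langle y,\Sigma z+(p+s)d\rangle}\dd d\dd z=\frac{Z_C(y)^3}{\big((p+s)(q+r)\Sigma\big)^n}.
\]
Combining this with \eqref{eq:I} and \eqref{eq:BA} proves the inequality.

If equality holds, then \eqref{eq:BA} is an equality for almost every $(d,z)$. By Proposition \ref{prop:BM} and continuity, $A(d,z)$ is centrally symmetric whenever $z\in\operatorname{int}D_d$. Lemma \ref{lem:simplicial} shows that $C$ is simplicial.

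Conversely, for a simplicial cone both sides factor over the coordinates after a linear change of variables. It thus suffices to consider $C=[0,\infty)$. With $d_-:=\max\{0,-d\}$ we then have
\[
A(d,z)=[d_-,z],\qquad B(d,z)=[d_--\kappa z,\ z-\kappa d_-],
\]
both sets being empty when $z<d_-$. So \eqref{eq:BA} is an equality, and the proof is complete. \hfill$\Box$

\end{document}
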